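\documentclass{amsart}
\usepackage{amssymb, enumerate}
\usepackage{hyperref}

\renewcommand{\AA}{\mathbb{A}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\vp}{\varphi}
\newcommand{\Finf}{\widehat{F}_\infty}
\newcommand{\OFinf}{\widehat{\cO}_{F_\infty}}
\newcommand{\Dcris}{\DD_{\mathrm{cris}}}
\newcommand{\BK}{\BB^+_{\mathrm{rig},K}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Iw}{Iw}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Fil}{Fil}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
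\newtheorem{lemma}[definition]{Lemma}
\newtheorem{assumption}[definition]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\begin{document}

\title[The two-variable regulator by convolution]{A convolution formula for the two-variable $p$-adic regulator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 We give a short proof of the theorem of Loeffler and Zerbes that Perrin-Riou's regulator maps for a crystalline representation can be interpolated along an unramified $p$-adic Lie extension. If $U$ is the Galois group of this extension, the coordinates of an Iwasawa cohomology class in a basis of the Wach module define bounded measures on $U \times \Zp$. The two-variable regulator is obtained by convolving these measures with the basis vectors and restricting to $U \times \Zp^\times$.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a finite unramified extension of $\Qp$, with $p$ odd, and let $T$ be a lattice in a crystalline representation $V$ of $\cG_F$ with Hodge--Tate weights $\ge 0$. For each finite unramified extension $K/F$ over which $V$ has no trivial quotient, Perrin-Riou's theory \cite{PR95} provides a regulator
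\[ \cL^\Gamma_{K,V} : H^1_{\Iw}(K(\mu_{p^\infty}), T) \longrightarrow \cH_K(\Gamma) \otimes_F \Dcris(V), \]
whose values are distributions on $\Gamma \cong \Zp^\times$. Loeffler and Zerbes showed that these maps fit together as $K$ runs through an unramified $p$-adic Lie extension $F_\infty/F$. Write $U = \Gal(F_\infty/F)$ and $G = U \times \Gamma$.

\begin{theorem}[{\cite[Theorem 4.7]{LZ14}}]
 If $F_\infty/F$ is infinite, or if $V$ has no trivial quotient over $F_\infty$, there is a unique map
 \[ \cL^G_V : H^1_{\Iw}(F_\infty(\mu_{p^\infty}), T) \longrightarrow \cH_{\Finf}(G) \otimes_F \Dcris(V) \]
 which interpolates the $\cL^\Gamma_{K,V}$ and is bounded in the direction of $U$. It is linear over the Iwasawa algebra of $G$.
\end{theorem}

The full statement is Theorem \ref{thm:main} below. The purpose of this paper is to give a simpler proof of it.

The construction in \cite{LZ14} begins with the Yager module $S_{F_\infty/F} \cong \varprojlim \cO_K$, whose structure is determined using integral normal bases and Hilbert's Theorem 90 (Propositions 3.2 and 3.6 of \emph{op.cit.}). It then forms the completed tensor product of this module with the Wach module of $T$, computes the kernel of $\psi$ on its Frobenius pull-back (Propositions 3.11 and 3.12), and embeds this kernel in a completed tensor product of distribution algebras. The later treatments known to us follow the same plan: see Bellovin--Venjakob \cite{BV19} for families, and Kupferer \cite{Kup20} and Sano--Venjakob \cite{SV26} for Lubin--Tate extensions. Related constructions for rank one modules and for unramified modules can be found in \cite[\S 2]{Ven13} and \cite[Theorem 8.2.3]{KLZ17}.

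All of these steps can be omitted if one works on the \emph{additive} group $\Zp$ and passes to $\Zp^\times$ only at the end. A basis $n_1, \dots, n_d$ of the Wach module over $F$ consists of $\Dcris(V)$-valued distributions on $\Zp$. These may be unbounded, but they do not depend on $K$. The coordinates of a class $x$ in this basis do depend on $K$, but they are integral measures, so they glue to measures $\mu_j(x)$ on $U \times \Zp$ with no estimates. We then set
\[ \cL^G_V(x) = \Big( \sum_{j=1}^d \mu_j(x) * n_j \Big)\Big|_{U \times \Zp^\times}, \]
and in Section \ref{sect:regulator} we read off the theorem from this formula.

One must also know that the classes in question lie in the Wach module. In \cite[\S 4.1]{LZ14} this is deduced from a theorem of Berger and a study of $\Dcris(K,V)^{\vp=1}$ as $K$ grows. In Section \ref{sect:norms} we prove it directly; for infinite towers the proof is the pigeonhole principle modulo $p^r$. The results we quote are the basic theory of $p$-adic distributions, Wach modules over a fixed finite base, and Fontaine's description of cyclotomic Iwasawa cohomology. All three are already used in \cite{LZ14} to define the maps $\cL^\Gamma_{K,V}$.

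\section{Notation and cyclotomic background}

\subsection{Fields and Galois groups}

We write $\cG_K$ for the absolute Galois group of a field $K$. Fix a $p$-adic Lie extension $K_\infty/F$ with $F(\mu_{p^\infty}) \subseteq K_\infty \subset F \cdot \Qp^{\mathrm{ab}}$, and let $F_\infty$ be its maximal unramified subfield. We denote the completion of $F_\infty$ by $\Finf$, and the ring of integers of $\Finf$ by $\OFinf$. By the local Kronecker--Weber theorem $K_\infty = F_\infty(\mu_{p^\infty})$, so
\[ G = \Gal(K_\infty/F) = U \times \Gamma, \qquad U = \Gal(F_\infty/F), \quad \Gamma = \Gal(F(\mu_{p^\infty})/F). \]
The cyclotomic character identifies $\Gamma$ with $\Zp^\times$. If $\sigma_p$ is the arithmetic Frobenius, then $\sigma_p^{[F:\Qp]}$ generates $U$ topologically. Thus $U$ is finite, or is the product of $\Zp$ and a finite group.

From now on $K$ and $L$ denote finite extensions of $F$ inside $F_\infty$. We put $U_K = \Gal(K/F)$ and $G_K = U_K \times \Gamma$.

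\subsection{Rings of power series}

Fix a compatible system of $p$-power roots of unity. We have the usual rings $\AA_K^+ = \cO_K[[\pi]]$, the $p$-adic completion $\AA_K$ of $\AA_K^+[1/\pi]$, and the ring $\BK$ of series in $K[[\pi]]$ converging on the open unit disc. The Frobenius $\vp$ acts on coefficients by $\sigma_p$ and sends $1+\pi$ to $(1+\pi)^p$. An element $z \in \Gamma$ fixes the coefficients and sends $1+\pi$ to $(1+\pi)^z$. Put $t = \log(1+\pi)$ and $q = \vp(\pi)/\pi = \sum_{i=0}^{p-1}(1+\pi)^i$.

The operator $\psi$ is given by $\psi\big(\sum_{i=0}^{p-1}(1+\pi)^i \vp(f_i)\big) = f_0$. It acts on these three rings and on $\pi^{-1}\BK$. Since $1/\pi = q\,\vp(1/\pi)$, we have $\psi(1/\pi) = 1/\pi$.

\subsection{Measures and distributions}
\label{sect:distributions}

Let $A$ be a compact abelian $p$-adic Lie group and $E$ a complete discretely valued subfield of $\Cp$. We write $\cH_E(A)$ for the space of $E$-valued locally analytic distributions on $A$; these can be integrated against any locally analytic function $A \to \Cp$. A distribution $\mu$ is \emph{bounded} if there is a constant $C$ with $|\int f \,\mathrm{d}\mu| \le C \sup |f|$ for all such $f$. The Iwasawa algebra $\Lambda_{\cO_E}(A)$ consists of those for which one can take $C = 1$. We use the following standard facts (see \cite{Col10}, \cite[\S 2]{ST01} and \cite[\S 2]{ST02}).

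\begin{enumerate}[(D1)]
 \item The space $\cH_E(A)$ is a ring under convolution,
 \[ \int f \,\mathrm{d}(\mu * \nu) = \int \Big( \int f(ab) \,\mathrm{d}\nu(b) \Big) \mathrm{d}\mu(a), \]
 the inner integral being a locally analytic function of $a$. Push-forward along a continuous group homomorphism respects convolution.
 \item A distribution which vanishes on all continuous characters $A \to \Cp^\times$ is zero.
 \item The Amice transform $\mu \mapsto \int (1+\pi)^z \,\mathrm{d}\mu(z)$ gives ring isomorphisms $\cH_K(\Zp) \cong \BK$ and $\Lambda_{\cO_K}(\Zp) \cong \AA_K^+$.
\end{enumerate}

We treat the isomorphisms in (D3) as identifications. Since $\Gamma = \Zp^\times$ is open and closed in $\Zp$, extension of test functions by zero defines a linear map
\[ \Res : \cH_E(A \times \Zp) \longrightarrow \cH_E(A \times \Gamma). \]
It commutes with push-forward in the variable $A$.

The Mellin transform $\mathfrak{M} : \cH_K(\Gamma) \to \BK$ is the injection $\lambda \mapsto \lambda \cdot (1+\pi) = \int_\Gamma (1+\pi)^z \,\mathrm{d}\lambda(z)$. The operator $\vp\psi$ fixes $(1+\pi)^z$ for $z \in p\Zp$ and kills it for $z \in \Zp^\times$, so
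\begin{equation}
 \label{eq:mellin}
 \mathfrak{M}(\Res f) = (1 - \vp\psi) f \qquad \text{for } f \in \BK.
\end{equation}

\subsection{Wach modules}
\label{sect:wach}

Let $T$ and $V = T[1/p]$ be as in the introduction, and let $d = \dim V$. Write $\DD_K$ for the $(\vp,\Gamma)$-module of $T|_{\cG_K}$, which is free of rank $d$ over $\AA_K$. It has an operator $\psi$ satisfying
\[ \psi(a\,\vp(y)) = \psi(a)\,y \quad\text{and}\quad \psi(\vp(a)\,y) = a\,\psi(y) \qquad (a \in \AA_K,\ y \in \DD_K). \]
The Wach module $\NN_K \subset \DD_K$ has the following properties (see \cite[\S\S II.1, II.2, III.2, III.3]{Ber04}, and \cite[\S 1]{LLZ11} for the formulation with weights $\ge 0$).

\begin{enumerate}[(W1)]
 \item It is a $\Gamma$-stable free $\AA_K^+$-module, and $\DD_K = \AA_K \otimes_{\AA_K^+} \NN_K$.
 \item The $\AA_K^+$-span of $\vp(\NN_K)$ contains $\NN_K$ and is contained in $\NN_K[1/q]$.
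 \item There is a canonical injection $\BK \otimes_{\AA_K^+} \NN_K \hookrightarrow \BK \otimes_F \Dcris(V)$ of $\BK$-modules. After inverting $t/\pi$ it is an isomorphism commuting with $\vp$ and $\Gamma$.
\end{enumerate}

These objects commute with unramified base change. Indeed $\DD_K = \cO_K \otimes_{\cO_F} \DD_F$ because $\AA_K = \cO_K \otimes_{\cO_F} \AA_F$, and then $\NN_K = \cO_K \otimes_{\cO_F} \NN_F$ by the uniqueness of Wach modules. In these terms $U$ acts through the first factor, $\psi$ acts as $\sigma_p^{-1} \otimes \psi$, and the map (W3) is the $K$-linear extension of the one for $F$. We fix a basis $n_1, \dots, n_d$ of $\NN_F$. It is then a $U$-invariant basis of every $\NN_K$ and $\DD_K$.

By (W2), each element of $\NN_K$ has the form $\sum_j a_j \vp(n_j)$ with $a_j \in \AA_K^+$, and $\psi$ sends it to $\sum_j \psi(a_j) n_j$. Hence $\psi(\NN_K) \subseteq \NN_K$. The same formula with $a_j \in \pi^{-1}\AA_K^+$ shows that $\psi$ on $\pi^{-1}\NN_K$ is the restriction of the operator $\psi \otimes \vp^{-1}$ on $\pi^{-1}\BK \otimes_F \Dcris(V)$.

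\subsection{Iwasawa cohomology and the cyclotomic regulator}

As usual, $H^1_{\Iw}(-,T)$ is the inverse limit under corestriction of the groups $H^1(-,T)$ over finite subextensions. Fontaine's theorem \cite[\S II.1]{CC99} gives an isomorphism of $\Lambda_{\Zp}(G_K)$-modules
\[ H^1_{\Iw}(K(\mu_{p^\infty}), T) \cong \DD_K^{\psi=1}. \]
Under it, restriction from $K$ to $L$ is the inclusion $\DD_K \subseteq \DD_L$, and so corestriction is $\Tr_{L/K}$. We may therefore regard a class $x \in H^1_{\Iw}(K_\infty,T)$ as a trace-compatible family of elements $x_K \in \DD_K^{\psi=1}$.

The cyclotomic regulator is the $\Lambda_{\Zp}(\Gamma)$-linear map
\[ \cL^\Gamma_{K,V} : \NN_K^{\psi=1} \longrightarrow \cH_K(\Gamma) \otimes_F \Dcris(V), \qquad \mathfrak{M}\big(\cL^\Gamma_{K,V}(y)\big) = (1-\vp)y. \]
This description of Perrin-Riou's map comes from \cite[Theorem II.13]{Ber03} (cf.~\cite[\S 3.1]{LLZ11}), and is the one used in \cite{LZ14}. By (W3) and (D3), an element $y \in \NN_K$ is a distribution on $\Zp$ with values in $K \otimes_F \Dcris(V)$. If $\psi y = y$, then $(1-\vp)y = \big((1-\vp\psi) \otimes 1\big) y$, so \eqref{eq:mellin} gives
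\begin{equation}
 \label{eq:cyclo}
 \cL^\Gamma_{K,V}(y) = \Res(y).
\end{equation}

\section{Universal norms}
\label{sect:norms}

\subsection{Polar parts}

For $r \ge 1$, consider the module of polar parts modulo $p^r$,
\[ Q_K = Q_{K,r} = \DD_K / (\NN_K + p^r \DD_K). \]
The operator $\psi$ acts on it, and $Q_K = \cO_K \otimes_{\cO_F} Q_F$; in particular $Q_K \subseteq Q_L$ for $K \subseteq L$. Our basis identifies $Q_K$ with $\big(R((\pi))/R[[\pi]]\big)^d$, where $R = \cO_K/p^r$. So the kernel $Q_K[\pi]$ of $\pi$ is finite, and each element of $Q_K$ is killed by a power of the ideal $(p,\pi)$. An element of $\DD_K$ lies in $\NN_K$ if and only if it vanishes in $Q_{K,r}$ for every $r$.

\begin{lemma}
 \label{lemma:pole}
 We have $Q_K^{\psi=1} \subseteq Q_K[\pi]$, and hence $\DD_K^{\psi=1} \subseteq \pi^{-1}\NN_K$.
\end{lemma}

\begin{proof}
 Let $y \in Q_K^{\psi=1}$. The element $\vp^k(\pi) = \pi\, q\, \vp(q) \cdots \vp^{k-1}(q)$ lies in $(p,\pi)^{k+1}$, so it kills $y$ for large $k$. Then $\pi y = \pi\,\psi^k(y) = \psi^k(\vp^k(\pi)\,y) = 0$.
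\end{proof}

\subsection{Vanishing of the pole}

The following hypothesis is in force for the rest of the paper.

\begin{assumption}
 \label{ass}
 Either $F_\infty/F$ is infinite, or $V|_{\cG_{F_\infty}}$ has no quotient isomorphic to $\Qp$.
\end{assumption}

\begin{proposition}
 \label{prop:norms}
 If $x \in H^1_{\Iw}(K_\infty,T)$, then $x_K \in \NN_K$ for every $K$.
\end{proposition}

\begin{proof}
 Suppose first that $F_\infty/F$ is infinite. Fix $r$, and let $y_K$ be the image of $x_K$ in $Q_K$. We must show that $y_K = 0$. By Lemma \ref{lemma:pole}, it lies in $Q_K[\pi] = \cO_K \otimes_{\cO_F} Q_F[\pi]$.

 The finite set $Q_F[\pi]$ is stable under $\psi$, since $\pi\psi(y) = \psi(q\pi y)$. So there are positive multiples $m < m'$ of $[F:\Qp]$ with $\psi^m = \psi^{m'}$ on $Q_F[\pi]$. As $y_K$ is fixed by $\sigma_p^{-1} \otimes \psi$, we obtain
 \[ \sigma_p^{m}\, y_K = (1 \otimes \psi^{m})\, y_K = (1 \otimes \psi^{m'})\, y_K = \sigma_p^{m'} y_K \qquad \text{for all } K. \]
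 Thus all the $y_K$ are fixed by one open subgroup of $U$, the one topologically generated by $\sigma_p^{m'-m}$. If $K$ contains the fixed field of this subgroup, choose $L/K$ of degree $p^r$ in $F_\infty$. Then
 \[ y_K = \Tr_{L/K}(y_L) = p^r y_L = 0. \]
 Taking traces gives $y_K = 0$ for the remaining $K$.

 Suppose now that $F_\infty/F$ is finite. By Lemma \ref{lemma:pole} we have $\pi x_K \in \NN_K$. Let $v \in K \otimes_F \Dcris(V)$ be its value at $\pi = 0$, so that $x_K \equiv v/\pi$ modulo $\BK \otimes_F \Dcris(V)$. Since $\psi(v/\pi) = \vp^{-1}(v)/\pi$, we have $\vp(v) = v$.

 The space $D' = K \otimes_F \Dcris(V^*)$ equals $\Fil^0 D'$, so $(D')^{\vp=1} = (V^*)^{\cG_K}$, which is zero by Assumption \ref{ass}. Hence $(1-\vp)D' = D'$. But $v$ is orthogonal to $(1-\vp)D'$ under the perfect $\vp$-invariant pairing $\Tr_{K/\Qp}\langle -,- \rangle$, so $v = 0$. Finally, $t/\pi$ takes the value $1$ at $\pi = 0$, so (W3) embeds $\NN_K/\pi\NN_K$ in $K \otimes_F \Dcris(V)$. It follows that $\pi x_K \in \pi\NN_K$.
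\end{proof}

\begin{remark}
 The inclusion $\DD_K^{\psi=1} \subseteq \pi^{-1}\NN_K$ and the finite case of the proposition are results of Berger \cite[Appendix A]{Ber03}; the proofs above rest on the familiar fact that $\psi$ reduces poles, and are included for completeness. The infinite case is \cite[Theorem 4.4]{LZ14}, and its last step, in which the trace becomes multiplication by the degree, is taken from there. Our proof of this case uses neither the action of $\Gamma$ nor $\Dcris(V)$.
\end{remark}

\section{The regulator in two variables}
\label{sect:regulator}

\subsection{Construction of the map}

We write $\pr_K$ for push-forward of distributions along $U \to U_K$, in the presence of any second factor. Let $x \in H^1_{\Iw}(K_\infty,T)$. By Proposition \ref{prop:norms} we can write uniquely
\[ x_K = \sum_{j=1}^d a_{j,K}\, n_j, \qquad a_{j,K} \in \AA_K^+ = \Lambda_{\cO_K}(\Zp). \]
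We have $\Tr_{L/K}(a_{j,L}) = a_{j,K}$. Summing over the fibres of $U_L \to U_K$ therefore shows that the measures
\begin{equation}
 \label{eq:resolvent}
 \sum_{\sigma \in U_K} [\sigma] \cdot \sigma^{-1}(a_{j,K}) \in \Lambda_{\OFinf}(U_K \times \Zp)
\end{equation}
are compatible under push-forward. Here $[\sigma]$ is the Dirac measure at $\sigma$, and $\sigma^{-1}$ acts on the coefficients of $a_{j,K}$. By the definition of the Iwasawa algebra as an inverse limit, there is a unique $\mu_j(x) \in \Lambda_{\OFinf}(U \times \Zp)$ whose image under each $\pr_K$ is \eqref{eq:resolvent}.

We regard $n_j \in \cH_F(\Zp) \otimes_F \Dcris(V)$ as a distribution on $U \times \Zp$ supported on $\{1\} \times \Zp$.

\begin{definition}
 \label{def:regulator}
 For $x \in H^1_{\Iw}(K_\infty,T)$, we set
 \[ \cL^G_V(x) = \Res\Big( \sum_{j=1}^d \mu_j(x) * n_j \Big) \in \cH_{\Finf}(G) \otimes_F \Dcris(V), \]
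 where $*$ is convolution on the group $U \times \Zp$.
\end{definition}

\begin{remark}
 Sums of the form \eqref{eq:resolvent} go back to Yager \cite[\S 2]{Yag82}, and they are also the starting point of \cite[\S 3.2]{LZ14}. Here we need only their compatibility, and nothing about the module they form. The reading \eqref{eq:cyclo} of $1-\vp$ as restriction to the units is familiar from the work of Colmez (see for instance \cite{Col10b}). For $T = \Zp(1)$, de Shalit \cite[\S I.3]{dS87} builds measures from Coleman power series by restricting from $\Zp$ to $\Zp^\times$ and extending in the unramified direction. Definition \ref{def:regulator} carries out a construction of this kind for general $T$, with the convolution accounting for the unbounded periods of the Wach module.
\end{remark}

\subsection{The interpolation theorem}

Let $\eta : \Gamma \to \Cp^\times$ be a continuous character. For a distribution $\nu$ on $G$, let $\pr^\eta(\nu)$ be the distribution $g \mapsto \int_G g(u)\eta(z) \,\mathrm{d}\nu(u,z)$ on $U$.

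\begin{theorem}
 \label{thm:main}
 Let $F/\Qp$ be finite and unramified, and let $K_\infty/F$ be a $p$-adic Lie extension with group $G$ and $F(\mu_{p^\infty}) \subseteq K_\infty \subset F \cdot \Qp^{\mathrm{ab}}$. Let $T$ be a $\cG_F$-stable lattice in a crystalline representation $V$ with Hodge--Tate weights $\ge 0$, satisfying Assumption \ref{ass}. Then there is exactly one map
 \[ \cL^G_V : H^1_{\Iw}(K_\infty,T) \longrightarrow \cH_{\Finf}(G) \otimes_F \Dcris(V) \]
 such that the following hold for every $x$.
 \begin{enumerate}[(1)]
  \item For each finite unramified extension $K/F$ in $K_\infty$, the image of $\cL^G_V(x)$ in $\cH_{\Finf}(G_K) \otimes_F \Dcris(V)$ is
  \[ \cL^{G_K}_V(x_K) := \sum_{\sigma \in \Gal(K/F)} [\sigma] \cdot \cL^\Gamma_{K,V}(\sigma^{-1} x_K). \]
  \item For each continuous character $\eta$ of $\Gamma$, the distribution $\pr^\eta(\cL^G_V(x))$ on $U$ is bounded.
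 \end{enumerate}
 This map is $\Lambda_{\Zp}(G)$-linear. It therefore extends to a $\Lambda_{\cO_F}(G)$-linear map on $\cO_F \otimes_{\Zp} H^1_{\Iw}(K_\infty,T)$, and to $H^1_{\Iw}(K_\infty,V)$ by inverting $p$.
\end{theorem}

\begin{proof}
 We begin by checking (1) and (2) for the map of Definition \ref{def:regulator}. The map $\pr_K$ respects convolution, and convolution on $\Zp$ is multiplication of power series. Hence
 \[ \pr_K\Big( \sum_j \mu_j(x) * n_j \Big) = \sum_{\sigma \in U_K} [\sigma] \sum_j \sigma^{-1}(a_{j,K})\, n_j = \sum_{\sigma \in U_K} [\sigma] \cdot \sigma^{-1} x_K. \]
 Applying $\Res$ and using \eqref{eq:cyclo} gives (1).

 For (2), extend $\eta$ by zero to a locally analytic function on $\Zp$, and put
 \[ \eta_j(z) = \int_{\Zp} \eta(z+w) \,\mathrm{d}n_j(w) \in \Cp \otimes_F \Dcris(V). \]
 By (D1), the function $\eta_j$ is locally analytic on $\Zp$, hence bounded, and for every locally analytic $g$ on $U$ we have
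 \[ \int_G g(u)\eta(z) \,\mathrm{d}\cL^G_V(x) = \sum_j \int_{U \times \Zp} g(u)\,\eta_j(z) \,\mathrm{d}\mu_j(x). \]
 The measures $\mu_j(x)$ are integral. So, for the sup norm attached to a basis of $\Dcris(V)$, the right-hand side has norm at most $\sup|g| \cdot \max_j \sup\|\eta_j\|$. This proves (2).

 Next we show that, for each individual $x$, at most one distribution satisfies (1) and (2). Let $\nu$ be the difference of two such distributions. For each $\eta$, the distribution $\pr^\eta(\nu)$ kills the locally constant functions on $U$ by (1), and is bounded by (2). Every continuous function on $U$ is a uniform limit of locally constant ones, so $\pr^\eta(\nu) = 0$. Thus $\nu$ vanishes on every continuous character of $U \times \Gamma$, and $\nu = 0$ by (D2).

 It remains to prove linearity. The map is visibly additive. Let $\lambda \in \Lambda_{\Zp}(G)$. The map $\cL^{G_K}_V$ is $\Lambda_{\Zp}(\Gamma)$-linear because $\cL^\Gamma_{K,V}$ is, and the substitution $\sigma \mapsto \tau\sigma$ shows that it commutes with each $\tau \in U_K$. So $\lambda \cdot \cL^G_V(x)$ satisfies (1) for the class $\lambda x$. It also satisfies (2), since
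 \[ \pr^\eta\big(\lambda \cdot \cL^G_V(x)\big) = \pr^\eta(\lambda) * \pr^\eta\big(\cL^G_V(x)\big) \]
 is a convolution of bounded distributions. By uniqueness, $\lambda \cdot \cL^G_V(x) = \cL^G_V(\lambda x)$.
\end{proof}

By uniqueness, $\cL^G_V$ is independent of the basis $n_1, \dots, n_d$, and it commutes with any ring of coefficients acting on $T$. For the same reason it equals the map of \cite[Definition 4.6]{LZ14}, so the explicit formulae and the reciprocity law proved there apply to it.

\begin{remark}
 When $F_\infty/F$ is finite, the condition on trivial quotients in \cite[Theorem 4.7]{LZ14} has to be read over $F_\infty$, as in Assumption \ref{ass}. This is how it is used there, since the proof of Proposition 4.5 of \emph{op.cit.} replaces $F$ by $F_\infty$. It is also needed for (1) to make sense. For instance, let $V$ be the unramified quadratic character of $\cG_F$ and $F_\infty$ the field it cuts out. Then $1/\pi \in \DD_{F_\infty}^{\psi=1}$, and $(1-\vp)(1/\pi)$ has a pole, so the cyclotomic regulator of this class is not a distribution. For infinite $F_\infty/F$ there is no condition on the quotients of $V$.
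\end{remark}

\end{document}
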